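\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dtv}{\operatorname{d}_{\rm TV}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\yes}{\textsf{yes}}
\newcommand{\no}{\textsf{no}}

\title{Testing Conditional Independence with Square-Root Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of deciding, from samples of $(X,Y,Z)$ on
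$[\ell_1]\times[\ell_2]\times[n]$, whether $X$ and $Y$ are independent given $Z$ or
the joint distribution is $\eps$-far from all distributions for which they are.
Canonne, Diakonikolas, Kane, and Stewart gave a sublinear tester for this task. We
prove their main theorem, for all values of the parameters and with no logarithmic
loss, by a short and self-contained argument.

Our tester counts signed collisions. Each collision is weighted by the inverse
\emph{square root} of a row count and a column count. With this exponent, one
Cauchy--Schwarz estimate over the whole domain gives three of the four terms of the
sample complexity, and the remaining term comes from counting the values of $Z$ seen at
least four times. The analysis needs no degree-four estimator, no reweighting of the
values of $Z$, and no Poisson sampling. We also give a short proof of the matching
lower bound for binary $X$ and $Y$.
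\end{abstract}

\section{Introduction}

\subsection{Background}

An auditor is examining a lender's records. Each record lists an applicant's
neighborhood ($X$), the terms offered ($Y$), and one of $n$ credit profiles ($Z$). The
lender maintains that, among applicants with the same profile, the terms are unrelated
to the neighborhood. There are so many profiles that most of them appear only a few
times. How many records does the auditor need to check the claim? The hypothesis in
question is the following.

\begin{definition}[Conditional Independence]
Discrete random variables $X$ and $Y$ are \emph{conditionally independent given $Z$}
if, for each value $z$ of positive probability, the law of $(X,Y)$ given $Z=z$ is a
product distribution.
\end{definition}

Without the variable $Z$, this is independence testing, studied by Batu et
al.~\cite{BFF} and solved optimally by Diakonikolas and Kane~\cite{DK} through their
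\emph{flattening} technique. The first sublinear tester for the conditional problem is
due to Canonne, Diakonikolas, Kane, and Stewart~\cite{CDKS}. For each value of $Z$, or
\emph{bin}, they flatten both marginals and estimate a degree-four polynomial of the
conditional distribution. They then add the estimates with weights that depend on the
number of samples in the bin. Their analysis has three substantial parts: a variance
theory for unbiased estimators of polynomials, moment inequalities for truncated
functions of Poisson variables, and a separate treatment of four ranges of bin masses.

Later work has kept this statistic. Neykov, Balakrishnan, and Wasserman~\cite{NBW}
expressed it through fourth-order U-statistics and applied it to continuous $Z$.
Kim~\cite{Kim} found that one of the Poisson inequalities (Claim~2.2 of~\cite{CDKS}) is
false as stated, and repaired the proof by a further case analysis. Kim, Neykov,
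Balakrishnan, and Wasserman~\cite{KNBW} extended the guarantee to a fixed sample size.
A different route was taken by Seyfried, Sen, and Tomamichel~\cite{SST}, who test
conditional mutual information. They simulate the product of the conditional marginals
from samples in the same bin, and run closeness tests on polylogarithmically many
pieces of the domain. Their bounds carry polylogarithmic factors.

\subsection{Our Contributions}

Write $\cP$ for the set of distributions on $[\ell_1]\times[\ell_2]\times[n]$ under
which $X$ and $Y$ are conditionally independent given $Z$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
$\cT(\ell_1,\ell_2,n,\eps)$: The input consists of $\eps\in(0,1]$ and independent
samples from an unknown $p$ on $[\ell_1]\times[\ell_2]\times[n]$. With probability at
least $2/3$, the tester must
\begin{itemize}
\item accept if $p\in\cP$ (completeness);
\item reject if $\dtv(p,\cP)\ge\eps$ (soundness).
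\end{itemize}}}
\medskip

Our main contribution is a new proof of the main theorem of~\cite{CDKS}.

\begin{theorem}[{\cite[Theorem 1.3]{CDKS}}]\label{thm:main}
Let $\ell_1\ge\ell_2$. The problem $\cT(\ell_1,\ell_2,n,\eps)$ has a computationally
efficient tester that draws $O(m_0)$ samples, where
\begin{equation}\label{eq:m0}
m_0=\max\left(
\min\left(\frac{n^{7/8}(\ell_1\ell_2)^{1/4}}{\eps},
          \frac{n^{6/7}(\ell_1\ell_2)^{2/7}}{\eps^{8/7}}\right),
\frac{n^{3/4}(\ell_1\ell_2)^{1/2}}{\eps},
\frac{n^{2/3}\ell_1^{2/3}\ell_2^{1/3}}{\eps^{4/3}},
\frac{(n\ell_1\ell_2)^{1/2}}{\eps^2}\right).
\end{equation}
\end{theorem}

Our tester draws a fixed number $m$ of samples and performs $O(m\log m)$ arithmetic
operations. Once $m$ is chosen, neither its statistic nor its threshold refers to
$\ell_1$, $\ell_2$, or $\eps$. The proof uses only first and second moments, and it
invokes no result from the testing literature.

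For binary $X$ and $Y$ the bound is optimal, and we prove this as well.

\begin{theorem}[{\cite[Theorem 1.1]{CDKS}}]\label{thm:binary}
The problem $\cT(2,2,n,\eps)$ has a computationally efficient tester that draws
\[
O\left(\max\left(n^{1/2}/\eps^2,\ \min\left(n^{7/8}/\eps,\ n^{6/7}/\eps^{8/7}\right)\right)\right)
\]
samples. For every $n$ and every $\eps$ below an absolute constant, any tester needs
this many samples, up to a constant factor.
\end{theorem}

Some restriction on $\eps$ is implicit in any such lower bound, because for $\eps$
near $1$ the soundness case is empty. The upper bound is Theorem~\ref{thm:main} with
$\ell_1=\ell_2=2$. Indeed, $n^{3/4}/\eps$ is at most both entries of the minimum, and
$n^{2/3}/\eps^{4/3}=(n^{3/4}/\eps)^{2/3}(n^{1/2}/\eps^2)^{1/3}$. We do not revisit the
other results of~\cite{CDKS}, such as the theory of polynomial estimators or the lower
bound for $\ell_1=\ell_2=n$.

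\subsection{Our Techniques}

\subsubsection{General Conditional Independence Tester}

We make two changes to the tester of~\cite{CDKS}.

The first lowers the degree. From two samples $(X,Y)$ and $(X',Y')$ in the same bin, a
fair coin produces either $(X,Y)$ with sign $+1$ or $(X,Y')$ with sign $-1$.
Conditional independence says exactly that the sign is unbiased at every location. We
therefore add up the products of the signs of colliding points. This statistic is
quadratic in independent points, so its variance has only two kinds of terms. It still
makes use of a bin with just four samples, which the first term of~\eqref{eq:m0}
requires.

The second change is the main one. Suppose that row $x$ and column $y$ of a bin occur
$a$ and $b$ times among samples set aside for the purpose. Flattening amounts to giving
a collision at $(x,y)$ the weight $1/((1+a)(1+b))$, after which the bins must be
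rescaled against one another. We use the weight
\[
w=\frac1{\sqrt{(1+a)(1+b)}}\,.
\]
The variance involves $w^2$. As a result, in the completeness case each bin contributes
at most $1$ to the variance, whatever its size, and no rescaling is needed. The
expectation is controlled by the sum of $1/w$ over the whole domain. By
Cauchy--Schwarz, this sum is at most $\sqrt{\ell_1\ell_2(m+n\ell_1)(m+n\ell_2)}$,
\emph{however the samples fall into bins}. Expanding this product gives the last three
terms of~\eqref{eq:m0}. In particular, we never compare the size of a bin with $\ell_1$
or $\ell_2$.

Several ingredients come from earlier work. From~\cite{CDKS} we keep the held-out row
and column counts and the conditioning on them, the threshold of order
$\sqrt{\min(n,m)}$, the distinction between heavy and light bins, and the idea of
charging part of the variance to the mean. Fact~\ref{fact:inverse} below is the
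calculation behind flattening in~\cite{DK,CDKS}. Exchanging coordinates to sample a
product distribution is standard in independence testing~\cite{BFF}. Reductions from
conditional independence to two-sample testing or classification appear
in~\cite{DMZS,SSS} and, closest to our setting, in~\cite{SST}. The unweighted signed
collision count is the $\ell_2$ statistic of~\cite{CDVV}, and we compute its variance
in the manner of Hoeffding~\cite{Hoe}. Valiant and Valiant~\cite{VV} used a fractional
power (of known probabilities) as a weight in identity testing. Negative dependence of
the bin counts was used to avoid Poisson sampling in~\cite{KNBW}. As far as we know,
the square-root weights and the resulting global estimate are new.

\subsubsection{Lower Bound for Binary Alphabets}

The hard instances are not new. We use Paninski's perturbation~\cite{Pan}, and the
moment-matching tables and masking bins of~\cite{CDKS}. We only shorten the analysis:
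a single $\chi^2$ computation gives both entries of the minimum.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and records two elementary facts.
Section~\ref{sec:tester} proves Theorem~\ref{thm:main}. Section~\ref{sec:lower}, which
can be read independently of it, proves the lower bound in Theorem~\ref{thm:binary}.

\section{Preliminaries and Basic Facts}\label{sec:prelim}

\paragraph{Notation.}
We write $\dtv(p,p')=\frac12\|p-p'\|_1$ and $\dtv(p,\cP)=\inf_{p'\in\cP}\dtv(p,p')$.
The number of samples is $m$, and throughout
\[
L=\ell_1\ell_2,\qquad k=\min(n,m).
\]
Let $p_Z$ be the law of $Z$. Let $p_z$ be the law of $(X,Y)$ given $Z=z$, chosen
arbitrarily if $p_Z(z)=0$. Its marginals are $p_{z,X}$ and $p_{z,Y}$, and their product
is $q_z$. A \emph{cell} is a triple $c=(x,y,z)$; in a sum over cells, $x,y,z$ denote
the coordinates of $c$. Put
\[
q_c=q_z(x,y),\qquad
\delta_c=\frac{p_z(x,y)-q_z(x,y)}2,\qquad
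r_c=q_c+\delta_c,\qquad
\eps_z=\dtv(p_z,q_z)=\sum_{x,y}|\delta_{(x,y,z)}|\le1 .
\]
The distribution $(x,y,z)\mapsto p_Z(z)q_z(x,y)$ belongs to $\cP$, and its distance
from $p$ is $\sum_zp_Z(z)\eps_z$. Hence
\begin{equation}\label{eq:far}
\sum_zp_Z(z)\,\eps_z\ge\dtv(p,\cP).
\end{equation}

\paragraph{Basic Facts.}
The first fact is a special case of Chebyshev's inequality.

\begin{fact}\label{fact:cheb}
If $\E W>0$ and $\Var W\le\E W$, then $W\ge\frac12\E W$ with probability at least
$1-4/\E W$.
\end{fact}

\begin{fact}\label{fact:inverse}
If $t\ge1$ and $J\sim\operatorname{Bin}(t-1,\rho)$, then $t\rho\,\E\frac1{1+J}\le1$.
\end{fact}
\begin{proof}
Since $\frac t{j+1}\binom{t-1}j=\binom t{j+1}$, the left side equals
$\sum_{j=0}^{t-1}\binom t{j+1}\rho^{j+1}(1-\rho)^{t-1-j}=1-(1-\rho)^t$.
\end{proof}

\section{The General Conditional Independence Tester}\label{sec:tester}

Let $\beta\ge24$ be a sufficiently large absolute constant. In this section, the
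constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute and do not depend on
$\beta$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1.}
\begin{enumerate}
\item Draw $m=\lceil\beta m_0\rceil$ samples. Let $\sigma_z$ be the number of samples
in bin $z$, and let $t_z=\lfloor\sigma_z/4\rfloor$.
\item In each bin with $t_z\ge1$, use the first $4t_z$ samples, in order of arrival, as
follows.
\begin{enumerate}
\item Among the first $t_z-1$ samples, let $a_{xz}$ be the number with $X=x$.
\item Among the next $t_z-1$ samples, let $b_{yz}$ be the number with $Y=y$.
\item Group the next $2(t_z+1)$ samples into consecutive pairs. Turn each pair
$(X,Y),(X',Y')$ into a \emph{signed point} $(C,s)$: draw a fresh uniform sign $s$, and
set $C=(X,Y,z)$ if $s=+1$ and $C=(X,Y',z)$ if $s=-1$.
\end{enumerate}
A bin with $t_z=0$ has no signed points, and we set $a_{xz}=b_{yz}=0$ there.
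\item Number all the signed points as $(C_i,s_i)$, and compute
\[
A=\sum_{i<j}s_is_j\,w_{C_i}\ind{C_i=C_j},
\qquad\text{where}\quad w_c=\frac1{\sqrt{(1+a_{xz})(1+b_{yz})}}\,.
\]
\item Accept if $A\le2\sqrt k$, and reject otherwise.
\end{enumerate}}}
\medskip

If cell $c$ holds $N_c$ signed points whose signs sum to $S_c$, then
$A=\frac12\sum_cw_c(S_c^2-N_c)$. Only occupied cells contribute, so $A$ can be computed
by sorting, in $O(m\log m)$ operations.

\subsection{Discussion of the Sample Complexity}

Each term of~\eqref{eq:m0} is a lower bound on $(m\eps)^4$. The first term says that
$(m\eps)^4\ge\beta^4n^3L\sqrt n$ or $(m\eps)^4\ge\beta^{7/2}n^3L\sqrt m$. Either way,
\begin{equation}\label{eq:mlight}
(m\eps)^4\ge\beta\,n^3L\sqrt k .
\end{equation}
The other three terms say that $(m\eps)^4$ is at least $\beta^4n^3L^2$, at least
$\beta^3mn^2\ell_1L$, and at least $\beta^2m^2nL$. In particular,
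$m\ge m\eps\ge\beta$. Define
\[
D=\sqrt{L(m+n\ell_1)(m+n\ell_2)} .
\]
As $\ell_2\le\ell_1$, we have $nD^2\le n^3L^2+2mn^2\ell_1L+m^2nL\le4(m\eps)^4/\beta^2$.
Therefore
\begin{equation}\label{eq:mheavy}
(m\eps)^2\ge\tfrac12\beta D\sqrt k .
\end{equation}

\subsection{The Sources of Randomness}

Given the $Z$-coordinates of all the samples, the pairs $(X,Y)$ are independent, and
those in bin $z$ have law $p_z$. Let $\cF$ consist of the $Z$-coordinates together with
all the counts $a_{xz}$ and $b_{yz}$. Then $\cF$ determines every $t_z$ and every
$w_c$. Steps (a), (b), and (c) use disjoint samples. So, given $\cF$, the signed points
are independent, and a point $(C,s)$ of bin $z$ satisfies
\begin{equation}\label{eq:law}
\Pr[C=c\mid\cF]=r_c,\qquad \E[s\ind{C=c}\mid\cF]=\delta_c
\end{equation}
for each cell $c$ of that bin.

\subsection{The Expectation of \texorpdfstring{$A$}{A}}

Bin $z$ contains $K_z=t_z(t_z+1)/2$ pairs of signed points, and
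$t_z^2/2\le K_z\le t_z^2$. Points in different bins never collide, so
\eqref{eq:law} gives
\[
\mu:=\E[A\mid\cF]=\sum_cK_z\,w_c\,\delta_c^2 .
\]

\begin{proposition}\label{prop:mean}
If $\dtv(p,\cP)\ge\eps$, then $\mu=\Omega(\beta\sqrt k)$ with probability
$1-O(1/\beta)$.
\end{proposition}
\begin{proof}
Let $\alpha_z=\E\sigma_z=mp_Z(z)$. Call $z$ \emph{heavy} if $\alpha_z\ge12$, and
\emph{light} otherwise. By~\eqref{eq:far}, $\sum_z\alpha_z\eps_z\ge m\eps$, so one of
the two kinds of bins contributes at least $m\eps/2$ to this sum.

\medskip\noindent\emph{Case 1: the heavy bins do.}
Each of $\sum_{x,z}a_{xz}$ and $\sum_{y,z}b_{yz}$ is at most $m$. By Cauchy--Schwarz,
\[
\sum_c\frac1{w_c}
\le\Big(\sum_c(1+a_{xz})\Big)^{1/2}\Big(\sum_c(1+b_{yz})\Big)^{1/2}
\le\sqrt{\ell_2(n\ell_1+m)}\,\sqrt{\ell_1(n\ell_2+m)}=D .
\]
By Cauchy--Schwarz again,
\begin{equation}\label{eq:key}
\Big(\sum_zt_z\eps_z\Big)^2=\Big(\sum_ct_z|\delta_c|\Big)^2
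\le\Big(\sum_ct_z^2w_c\delta_c^2\Big)\Big(\sum_c\frac1{w_c}\Big)\le2\mu D .
\end{equation}
Let $W=\sum_{z\text{ heavy}}\sigma_z\eps_z$, so that $\E W\ge m\eps/2\ge\beta/2$. This
is a sum of $m$ independent $[0,1]$-valued variables, one for each sample, and hence
$\Var W\le\E W$. By Fact~\ref{fact:cheb}, $W\ge\frac12\E W$ with probability
$1-O(1/\beta)$. A heavy bin has $4t_z\ge\sigma_z-3\ge\sigma_z-\alpha_z/4$, so on this
event
\[
4\sum_zt_z\eps_z\ge W-\tfrac14\E W\ge\tfrac14\E W\ge m\eps/8 .
\]
Now \eqref{eq:key} and \eqref{eq:mheavy} give
$\mu=\Omega((m\eps)^2/D)=\Omega(\beta\sqrt k)$.

\medskip\noindent\emph{Case 2: the light bins do.}
In a bin with $t_z\ge1$, both $1+a_{xz}$ and $1+b_{yz}$ are at most $t_z$, so
$K_zw_c\ge K_z/t_z\ge1$. Also $\sum_{x,y}\delta_{(x,y,z)}^2\ge\eps_z^2/L$ by
Cauchy--Schwarz. Thus
\[
\mu\ge W/L,\qquad\text{where now}\quad W=\sum_{z\text{ light}}\eps_z^2\,\ind{\sigma_z\ge4}.
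\]
A light bin has $\alpha_z/m\le1/2$, and therefore
\[
\Pr[\sigma_z\ge4]\ge\binom m4\Big(\frac{\alpha_z}m\Big)^4\Big(1-\frac{\alpha_z}m\Big)^{m}
\ge\Big(\frac{\alpha_z}4\Big)^4e^{-2\alpha_z}\ge\gamma\alpha_z^4,
\qquad\gamma:=4^{-4}e^{-24}.
\]
Using $\eps_z\le1$, then the convexity of $u\mapsto u^4$, and then~\eqref{eq:mlight},
we get
\[
\E W\ge\gamma\sum_{z\text{ light}}(\alpha_z\eps_z)^4
\ge\gamma\,\frac{(m\eps/2)^4}{n^3}=\Omega(\beta L\sqrt k).
\]
For $z\ne z'$, the events $\{\sigma_z\ge4\}$ and $\{\sigma_{z'}\ge4\}$ have nonpositive
covariance. Indeed, given $\sigma_z=j$, the count $\sigma_{z'}$ is binomial with $m-j$
trials and a success probability that does not depend on $j$, so
$\Pr[\sigma_{z'}\ge4\mid\sigma_z=j]$ is nonincreasing in $j$. It follows that
$\Var W\le\sum_{z\text{ light}}\eps_z^4\Pr[\sigma_z\ge4]\le\E W$. By
Fact~\ref{fact:cheb}, $\mu\ge\E W/(2L)=\Omega(\beta\sqrt k)$ with probability
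$1-O(1/\beta)$.
\end{proof}

\subsection{The Variance of \texorpdfstring{$A$}{A}}

We bound the variance through two quantities determined by $\cF$:
\[
V=\sum_c(t_zw_cr_c)^2,\qquad B=\sum_c(t_zw_cq_c)^2 .
\]

\begin{proposition}\label{prop:var}
For every $p$, we have \textup{(a)} $\Var[A\mid\cF]\le V+2\mu\sqrt V$,
\textup{(b)} $V\le2B+4\mu$, and \textup{(c)} $\E B\le k$.
\end{proposition}
\begin{proof}
(a) Condition on $\cF$, and let $h_{ij}=s_is_jw_{C_i}\ind{C_i=C_j}$. For distinct
points $i,j,j'$ of bin $z$, \eqref{eq:law} gives
\[
\E[h_{ij}^2]=\sum_{c\text{ in bin }z}w_c^2r_c^2,\qquad
\E[h_{ij}h_{ij'}]=\sum_{c\text{ in bin }z}w_c^2r_c\delta_c^2 .
\]
These are upper bounds on the corresponding covariances, because $\E h_{ij}\ge0$. Terms
indexed by disjoint pairs are independent. Each pair in bin $z$ shares exactly one
point with $2(t_z-1)$ other pairs of that bin. Hence
\[
\Var[A\mid\cF]\le\sum_cK_zw_c^2r_c^2+2\sum_c(t_zw_cr_c)\,K_zw_c\delta_c^2
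\le V+2\sqrt V\mu,
\]
where we used $K_z\le t_z^2$ and $t_zw_cr_c\le\sqrt V$.

(b) We have $r_c^2\le2q_c^2+2\delta_c^2$. Since $w_c\le1$, we also have
$t_z^2w_c^2\le2K_zw_c$. Summing over the cells gives the claim.

(c) Condition on the $Z$-coordinates only. In a bin with $t_z\ge1$, the counts
$a_{xz}\sim\operatorname{Bin}(t_z-1,p_{z,X}(x))$ and
$b_{yz}\sim\operatorname{Bin}(t_z-1,p_{z,Y}(y))$ are independent. By
Fact~\ref{fact:inverse},
\[
\E\big[(t_zw_cq_c)^2\big]
=q_c\cdot\E\Big[\frac{t_z\,p_{z,X}(x)}{1+a_{xz}}\Big]\cdot
\E\Big[\frac{t_z\,p_{z,Y}(y)}{1+b_{yz}}\Big]\le q_c .
\]
The $q_c$ of one bin sum to $1$, and at most $k$ bins have $t_z\ge1$.
\end{proof}

\subsection{Completing the Proof}

\paragraph{Completeness.}
If $p\in\cP$, then $\delta_c=0$ in every bin of positive mass, so $\mu=0$ and $V=B$.
Proposition~\ref{prop:var} gives $\E[A^2]\le\E B\le k$, and so
$\Pr[A>2\sqrt k]\le1/4$.

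\paragraph{Soundness.}
Suppose that $\dtv(p,\cP)\ge\eps$. By Proposition~\ref{prop:mean},
Proposition~\ref{prop:var}(c), and Markov's inequality, with probability
$1-O(1/\beta)$ we have both $\mu=\Omega(\beta\sqrt k)$ and $B\le\beta k$. Fix such an
outcome of $\cF$. Then $V/\mu^2\le2B/\mu^2+4/\mu=O(1/\beta)$, and Chebyshev's
inequality gives
\[
\Pr[A\le\mu/2\mid\cF]\le\frac{4V}{\mu^2}+\frac{8\sqrt V}{\mu}=O(\beta^{-1/2}).
\]
For a large enough $\beta$, we have $\mu/2\ge3\sqrt k$ on these outcomes, and the
tester rejects with overall probability at least $2/3$.

Both conclusions persist if $A-2\sqrt k$ is computed only to within $1/10$, since
$1/1.9^2<1/3$. So $O(\log m)$ bits of precision suffice for the square roots. This
proves Theorem~\ref{thm:main}.\qed

\section{Sample Complexity Lower Bounds: The Binary Case}\label{sec:lower}

Let $\ell_1=\ell_2=2$ and $\eps\le10^{-5}$, and suppose that some tester for
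$\cT(2,2,n,\eps)$ uses $m$ samples. We use two standard properties of
$\chi^2(Q'\|Q)=\sum_\omega(Q'(\omega)-Q(\omega))^2/Q(\omega)$. First,
$4\dtv(Q',Q)^2\le\chi^2(Q'\|Q)$, by Cauchy--Schwarz. Second, $1+\chi^2$ is
multiplicative over independent coordinates. To certify that an instance is far from
$\cP$, we view each $p_z$ as a $2\times2$ matrix.

\begin{lemma}\label{lem:det}
$\dtv(p,\cP)\ge\frac12\sum_zp_Z(z)\,|\det p_z|$.
\end{lemma}
\begin{proof}
For a nonnegative $2\times2$ matrix $M$ with entry sum $|M|$, let $f(M)=\det M/|M|$,
extended continuously by $f(0)=0$. Up to sign, the derivative of $f$ in an entry is the
sum of the other row times the sum of the other column, divided by $|M|^2$. So $f$ is
$1$-Lipschitz for the entrywise $1$-norm. Now $f(p(\cdot,\cdot,z))=p_Z(z)\det p_z$,
whereas $f(p'(\cdot,\cdot,z))=0$ for every $p'\in\cP$. Summing over $z$ gives the
claim.
\end{proof}

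\subsection{First Regime: \texorpdfstring{$\Omega(\sqrt n/\eps^2)$}{small distance}}

Let $Z$ be uniform, let $\eta=8\eps$, and let
$p_z(x,y)=\frac14(1+\eta\,\xi_z(-1)^{x+y})$ for a uniformly random $\xi\in\{\pm1\}^n$.
Then $|\det p_z|=2\eps$, so $\dtv(p,\cP)\ge\eps$ by Lemma~\ref{lem:det}. Let $Q'$ be
the law of $m$ samples from $p$, averaged over $\xi$. Let $Q$ be the law of $m$ samples
from the uniform distribution, which lies in $\cP$. With $\xi'$ an independent copy of
$\xi$,
\[
1+\chi^2(Q'\|Q)=\E\Big(1+\frac{\eta^2\langle\xi,\xi'\rangle}n\Big)^m
\le\E\,e^{m\eta^2\langle\xi,\xi'\rangle/n}
=\cosh^n\Big(\frac{m\eta^2}n\Big)\le e^{m^2\eta^4/(2n)} .
\]
The tester forces $\dtv(Q',Q)\ge1/3$, so $m=\Omega(\sqrt n/\eps^2)$. For $n\le3$, this
is already the whole lower bound.

\subsection{Second Regime:
\texorpdfstring{$\Omega(\min(n^{7/8}/\eps,\,n^{6/7}/\eps^{8/7}))$}{large distance}}

Let $n\ge4$, and put $\rho=k/(40n)$ and $\theta=2\cdot10^4\,m\eps/n$. We may assume
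that $\theta\le1/2$, since otherwise $m=\Omega(n/\eps)$ and we are done. The tables
of~\cite{CDKS} are
\[
M_u=\frac1{50}\begin{pmatrix}13+5u&12\\12&13-5u\end{pmatrix},
\qquad u\in\{0,\pm1,\pm2\},\qquad\det M_u=\frac{1-u^2}{100}.
\]

\paragraph{The instances.}
Each bin receives a mass $\lambda_z$ and a table $p_z$. We then set
$p_Z(z)=\lambda_z/\Lambda$, where $\Lambda=\sum_z\lambda_z$. Bin $n$ has mass $24m$ and
the uniform table. The other bins are chosen independently. With probability $\rho$, a
bin is \emph{masking}: it has mass $1$ and the uniform table. Otherwise it has mass
$\theta$ and table $M_u$, where
\begin{itemize}
\item in a \yes-instance, $u$ is uniform on $\{-1,1\}$;
\item in a \no-instance, $u$ equals $-2,0,2$ with probabilities $1/8,3/4,1/8$.
\end{itemize}
In both cases, the first three moments of $u$ are $0,1,0$.

Every \yes-instance lies in $\cP$. By Markov's inequality, with probability at least
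$0.95$ a \no-instance has at most $k/2$ masking bins. In that event at least
$n/2-1\ge n/4$ bins carry a table $M_u$, and $\Lambda\le24m+m/2+n\theta\le25m$.
Lemma~\ref{lem:det} then gives
\[
\dtv(p,\cP)\ge\frac12\cdot\frac n4\cdot\frac\theta{25m}\cdot\frac1{100}=\eps .
\]

\paragraph{A tester distinguishes them.}
Give an observer, independently for each bin, a list of
$\operatorname{Poisson}(\lambda_z)$ draws from $p_z$. Labeled by their bins and
shuffled, these are $\operatorname{Poisson}(\Lambda)$ independent samples from $p$. By
Chebyshev's inequality applied to bin $n$, there are fewer than $m$ of them with
probability at most $24m/(23m)^2<0.05$. The observer accepts in that event, and
otherwise runs the tester on the first $m$ samples. The acceptance probability is at
least $2/3$ for a random \yes-instance and at most $1/3+0.1$ for a random
\no-instance. So the two laws of the collection of lists are at total variation
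distance at least $1/5$.

\paragraph{The contribution of one bin.}
For a bin $z<n$, a list $\omega=(\omega_1,\dots,\omega_j)$ has probability
\[
\rho\,\frac{e^{-1}4^{-j}}{j!}
+(1-\rho)\,\frac{e^{-\theta}\theta^j}{j!}\;\E_u\prod_{i=1}^jM_u(\omega_i).
\]
Call this $Q(\omega)$ in the \yes-case and $Q'(\omega)$ in the \no-case. The product is
a polynomial of degree at most $j$ in $u$, so $Q(\omega)=Q'(\omega)$ when $j\le3$. For
each $j\ge4$, the differences $|Q'(\omega)-Q(\omega)|$ over the lists of length $j$ sum
to at most $2\theta^j/j!$, and $Q(\omega)$ is at least the first summand above. Hence
\[
\chi^2(Q'\|Q)\le\sum_{j\ge4}\frac{(2\theta^j/j!)^2}{\rho\,e^{-1}4^{-j}/j!}
=\frac{4e}\rho\sum_{j\ge4}\frac{(4\theta^2)^j}{j!}=O(\theta^8/\rho).
\]
In each case the lists are independent across bins, and bin $n$ has the same law in
both. Therefore $4/25\le\exp(O(n\theta^8/\rho))-1$, that is,
$n\theta^8/\rho=\Omega(1)$. Substituting for $\theta$ and $\rho$ gives
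\[
(m\eps)^4=\Omega(n^3\sqrt k),
\]
which is condition~\eqref{eq:mlight} up to a constant. If $k=n$, it says that
$m=\Omega(n^{7/8}/\eps)$. If $k=m$, it says that $m=\Omega(n^{6/7}/\eps^{8/7})$.
Together with the first regime, this proves Theorem~\ref{thm:binary}.\qed

\begin{thebibliography}{KNBW23}

\bibitem[BFF+01]{BFF}
T.~Batu, E.~Fischer, L.~Fortnow, R.~Kumar, R.~Rubinfeld, and P.~White.
Testing random variables for independence and identity.
In \emph{FOCS}, pages 442--451, 2001.

\bibitem[CDKS18]{CDKS}
C.~L. Canonne, I.~Diakonikolas, D.~M. Kane, and A.~Stewart.
Testing conditional independence of discrete distributions.
In \emph{STOC}, pages 735--748, 2018. arXiv:1711.11560.

\bibitem[CDVV14]{CDVV}
S.~Chan, I.~Diakonikolas, G.~Valiant, and P.~Valiant.
Optimal algorithms for testing closeness of discrete distributions.
In \emph{SODA}, pages 1193--1203, 2014.

\bibitem[DK16]{DK}
I.~Diakonikolas and D.~M. Kane.
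A new approach for testing properties of discrete distributions.
In \emph{FOCS}, pages 685--694, 2016.

\bibitem[DMZS14]{DMZS}
G.~Doran, K.~Muandet, K.~Zhang, and B.~Sch\"olkopf.
A permutation-based kernel conditional independence test.
In \emph{UAI}, pages 132--141, 2014.

\bibitem[Hoe48]{Hoe}
W.~Hoeffding.
A class of statistics with asymptotically normal distribution.
\emph{Ann. Math. Statist.}, 19(3):293--325, 1948.

\bibitem[Kim22]{Kim}
I.~Kim.
Comments on ``Testing conditional independence of discrete distributions''.
arXiv:2207.02819, 2022.

\bibitem[KNBW23]{KNBW}
I.~Kim, M.~Neykov, S.~Balakrishnan, and L.~Wasserman.
Conditional independence testing for discrete distributions: Beyond $\chi^2$- and
$G$-tests. arXiv:2308.05373, 2023.

\bibitem[NBW21]{NBW}
M.~Neykov, S.~Balakrishnan, and L.~Wasserman.
Minimax optimal conditional independence testing.
\emph{Ann. Statist.}, 49(4), 2021. arXiv:2001.03039.

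\bibitem[Pan08]{Pan}
L.~Paninski.
A coincidence-based test for uniformity given very sparsely sampled discrete data.
\emph{IEEE Trans. Inform. Theory}, 54:4750--4755, 2008.

\bibitem[SSS+17]{SSS}
R.~Sen, A.~T. Suresh, K.~Shanmugam, A.~G. Dimakis, and S.~Shakkottai.
Model-powered conditional independence test.
In \emph{NIPS}, 2017. arXiv:1709.06138.

\bibitem[SST25]{SST}
J.~Seyfried, S.~Sen, and M.~Tomamichel.
Testing (conditional) mutual information.
In \emph{COLT}, 2025. arXiv:2506.03894.

\bibitem[VV14]{VV}
G.~Valiant and P.~Valiant.
An automatic inequality prover and instance optimal identity testing.
In \emph{FOCS}, 2014.

\end{thebibliography}

\end{document}
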